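# Fillable contact structures with maximal twisting along separating tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** A layer of twisting $2\pi$ along a separating torus obstructs even weak symplectic fillability. We show that this threshold is sharp for Stein fillability: there are contractible Stein domains whose boundaries contain a full convex torsion layer along a separating torus. We also construct strongly fillable contact structures with half Giroux torsion on every splice of two negative L-space knots, and with convex torsion on the double of every even twist knot exterior. This answers two questions of Min and Varvarezos.

## 1. Introduction

Let $T=(\mathbb R/\mathbb Z)^2$ have coordinates $(t,\theta)$, and give $T\times\mathbb R$ the contact form
$$\eta=\cos z\,dt+\sin z\,d\theta .$$
We call $z$ the *angle* of this covector. A *layer of twisting $\ell$* is a region $T\times[a,a+\ell]$. *Giroux torsion* is an embedded $T\times[0,2\pi]$, and *half Giroux torsion* is an embedded $T\times[0,\pi]$. Every layer of twisting greater than $\pi$ contains half Giroux torsion.

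*Convex torsion* [MV, Definition 2.3] is an embedded $2\pi$-layer whose boundary has been perturbed to be convex:
$$\{-\tfrac\pi2+\kappa\sin2\pi\theta\le z\le\tfrac{3\pi}2+\kappa\sin2\pi\theta\},\qquad \kappa\neq0\text{ small}.\tag{1}$$
It contains layers of every twisting $\ell<2\pi$ [MV, Proposition 2.5].

### Previous results

Giroux torsion obstructs strong fillability (Gay [Ga]). Along a separating torus it obstructs weak fillability (Ghiggini–Honda [GH]). Ghiggini conjectured that separating half Giroux torsion already forces the contact invariant $\widehat c$ to vanish.

Min and Varvarezos [MV, Theorems 1.2 and 1.4] disproved this. They found contact structures with $\widehat c\ne0$ and separating half Giroux torsion on the splice of the left-handed trefoil with any negative torus knot. They also found one with $\widehat c\neq 0$ and separating convex torsion, on the double of the figure-eight knot exterior. They left fillability open.

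Cavallo and Matkovič [CM] then constructed Stein fillable Seifert fibered spaces with separating *half* Giroux torsion. Their results do not cover full convex torsion or the manifolds of [MV]. To my knowledge, no fillable contact manifold was previously known to contain separating convex torsion.

### New results

Write $DX=X\cup(-X)$ for the double of a knot exterior $X$. A monodromy is *right-veering* if it sends no properly embedded arc strictly to the left [HKM].

**Theorem A.**

1. *Let $X$ be the exterior of a fibered knot whose monodromy sends some arc strictly to the left and some arc strictly to the right, for example the figure-eight knot. Then $X\times[-1,1]$ has a Stein structure whose contact boundary $DX$ contains convex torsion along the doubling torus.*
2. *Infinitely many pairwise non-diffeomorphic irreducible integral homology spheres carry a contact structure that contains separating convex torsion and bounds a contractible Stein domain.*

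By [GH], the amount of twisting in Theorem A is optimal.

**Theorem B.** *Let $K_1,K_2\subset S^3$ be nontrivial fibered knots, and let $j\in\{0,1,2\}$ be the number of them whose monodromy is not right-veering. Their splice carries a strongly fillable contact structure that contains, along the splicing torus, layers of every twisting*
$$\ell<\pi+j\pi/4$$
*in the meridian–longitude basis. In particular, it contains separating half Giroux torsion if $j\ge1$. For two negative L-space knots, $j=2$.*

**Theorem C.** *For every even twist knot $4_1,6_1,8_1,\dots$, the double of the exterior carries a strongly fillable contact structure with convex torsion along the doubling torus.*

Strong fillability implies $\widehat c\neq0$ [Gh]. So Theorems A and B strengthen both main theorems of [MV], on the same manifolds. Theorems B and C answer [MV, Questions 1.9 and 1.10] affirmatively. I do not claim that these contact structures are isotopic to the particular ones in [MV], or that those in Theorems B and C are Stein fillable.

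The main step is Proposition 4, which finds additional twisting inside the Thurston–Winkelnkemper contact structure on a mapping torus. Its proof uses a smooth version of Roberts's construction of foliations from sequences of arcs [R], together with circle dynamics in the spirit of [EHN]. For the general relation between boundary slopes of foliations and contact structures, see [MZ].

## 2. Preliminaries

### An extension lemma

**Lemma 1.** *Let $P$ be a compact connected oriented surface with boundary. Let $\beta$ be a 1-form near $\partial P$ with $d\beta>0$ and $\int_{\partial P}\beta>0$. Then the germ of $\beta$ along $\partial P$ extends over $P$ with $d\beta>0$.*

*Proof.* Take any extension $\beta'$. Choose an area form $\omega$ equal to $d\beta$ near $\partial P$, with total area $\int_{\partial P}\beta$. Then $\omega-d\beta'$ has a primitive supported in the interior. Add this primitive to $\beta'$. ∎

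### Mapping tori

Let $\Sigma$ be a compact connected oriented surface with connected boundary. Fix a collar $(r,\theta)\in(-1,0]\times\mathbb R/\mathbb Z$, oriented by $dr\wedge d\theta$. For an arc entering $\Sigma$ from the boundary, "right" is the direction of increasing $\theta$.

Let $R_\sigma(r,\theta)=(r,\theta+\sigma\chi(r))$, where $\chi=0$ near $-1$ and $\chi=1$ near $0$. Then $\tau=R_{-1}$ is the right-handed boundary Dehn twist.

For a diffeomorphism $\varphi$ equal to the identity on the collar, let
$$X=(\mathbb R\times\Sigma)/\big((t+1,x)\sim(t,\varphi(x))\big),$$
oriented by $dt$ followed by the orientation of $\Sigma$. Its boundary is $T$.

Call a positive contact form $\alpha$ on $X$ *adapted* if $d\alpha>0$ on the pages and if, near $\partial X$, it equals $\eta$ with $z=\pi/4+r$.

Adapted forms arise from the Thurston–Winkelnkemper construction. Take $dt+\varepsilon\lambda$, where $\varepsilon>0$ is small, $d\lambda>0$ on the pages, and $\lambda=e^r(d\theta+m\,dt)$ near $\partial X$ for some constant $m$. Its angle on $\partial X$ lies in $(0,\pi/4)$. Attach the layer running from this angle to $\pi/4$. Continue the form over the layer as $f(r)dt+g(r)d\theta$ with $g'>0$, ending with a large constant multiple of $\eta$. Rescaling the form and reparametrizing the collar gives an adapted form.

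**Lemma 2.** *Any two adapted forms define contact structures that are isotopic relative to a neighborhood of $\partial X$.*

*Proof.* The forms $\alpha_0,\alpha_1$ agree on a thin collar, where they equal $f\,dt+g\,d\theta$ with $g,g'>0$. Let $\rho$ equal $1$ off this collar and decrease with $r$ to $0$ near $\partial X$.

The form $\alpha_i+C\rho\,dt$ is contact for all $C\ge0$. Indeed, off the collar we have $dt\wedge d\alpha_i>0$, and on it we have $(f+C\rho)g'-g(f'+C\rho')>0$. For large $C$, the linear interpolation between these two forms is also contact. Apply Gray's theorem. ∎

We denote this contact structure by $\xi_\varphi$.

### Results on fillings that we use

**(F1)** [ET] Let $V$ be a volume-preserving vector field on a closed oriented 3-manifold $M$. Let $\alpha_+$ and $\alpha_-$ be a positive and a negative contact form with $\alpha_\pm(V)>0$. For any 1-form $\beta$ with $\beta(V)>0$ and any small $\varepsilon>0$, the form
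$$\Omega=\iota_V\mathrm{vol}+\varepsilon\,d(p\beta),\qquad p\in[-1,1],$$
makes $M\times[-1,1]$ a weak filling of $(M,\alpha_+)\sqcup(-M,-\alpha_-)$.

**(F2)** [E2] Any boundary component of a weak filling can be capped off symplectically. If the symplectic form of a weak filling is exact on the boundary, then the boundary is strongly fillable.

**(F3)** [BV, Theorem 1.2 and the appendix] An allowable Lefschetz fibration over a compact surface with boundary has a Stein structure. This includes every $\Sigma$-bundle over an annulus. The induced contact structure is the one, unique up to isotopy, supported by the boundary spinal open book. A contact form $\alpha$ defines this structure if $d\alpha>0$ on the interiors of the pages and its Reeb field is positively tangent to the circle fibers of the spine.

## 3. Comparing tori

Consider $(\mathbb R/\mathbb Z)^2\times\mathbb R$ with coordinates $(s,y,u)$ and contact form $ds+u\,dy$. On the graph $u=v(s,y)$, the characteristic foliation is given by $ds/dy=-v$. Let $H^v_y:\mathbb R\to\mathbb R$ be its flow from time $0$ to time $y$, and put $h_v=H^v_1$. Thus $H^v_{y+1}=H^v_y\circ h_v$.

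Call a diffeomorphism $G(s,y)=(S(s,y),y)$ *vertical* if $S-s$ is doubly periodic and $S_s>0$. It lifts to the contactomorphism
$$(s,y,u)\mapsto(S,\ y,\ uS_s-S_y).$$
Let $G\cdot v$ be the function whose graph is the image of the graph of $v$.

**Lemma 3.**

1. *If $h_v(a)>a$ and $h_w(b)<b$ for some $a,b$, then $G\cdot v<w$ for some vertical $G$.*
2. *If $c$ is a constant and the translation number of $h_v$ exceeds $-c$, then $G\cdot v<c$ for some vertical $G$.*

*Proof.* In case 2, put $w=c$. We first find a lift $g$ of an orientation-preserving circle diffeomorphism such that
$$g\circ h_v>h_w\circ g.\tag{2}$$

In case 1, choose $a'$ and $b'$ with
$$a<a'<\min(h_v(a),a+1),\qquad \max(h_w(b),b-1)<b'<b.$$
Choose $g$ with $g(a')=b'$ and $g(a+1)=b$. For $x\in[a,a+1]$,
$$g(h_v(x))>g(a')=b'>h_w(b)\ge h_w(g(x)).$$
By periodicity, (2) holds everywhere.

In case 2, take $g=\frac1m\sum_{i=0}^{m-1}h_v^i$. Then $g\circ h_v-g=(h_v^m-\mathrm{id})/m$, which exceeds $-c$ everywhere when $m$ is large. This is (2).

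Now put
$$A_y=g+\varepsilon y,\qquad B_y=h_w^{-1}\circ\big(g+\varepsilon(y-1)\big)\circ h_v .$$
For small $\varepsilon>0$, (2) gives $B_y>A_y$ for $0\le y\le1$. Let $F_y=(1-\rho(y))A_y+\rho(y)B_y$, where $\rho$ is nondecreasing, equals $0$ near $0$, and equals $1$ near $1$. Each $F_y$ is a lift of a circle diffeomorphism, and $\partial_yF_y>0$. The family extends smoothly to all $y$ by $F_{y+1}=h_w^{-1}F_yh_v$.

Hence $S(\cdot,y)=H^w_y\circ F_y\circ(H^v_y)^{-1}$ is periodic in $y$ and defines a vertical $G$. This $G$ sends the leaf $y\mapsto H^v_y(x)$ to the curve $y\mapsto H^w_y(F_y(x))$, whose slope is everywhere greater than $-w$. So $G\cdot v<w$. ∎

## 4. Twisting inside a mapping torus

Put $z_0=-\pi/2$ and $z_1=-\pi/4$. For $k\in\{0,1\}$, the torus $z=z_k$ is foliated by the Legendrian circles $\theta-kt=\text{const}$. Its standard convex perturbation is
$$T_{k,\kappa}=\{z=z_k+\kappa\sin2\pi(\theta-kt)\}.$$

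**Proposition 4.** *Let $k\in\{0,1\}$, and suppose that $\tau^{-k}\varphi$ is not right-veering. Then there are $\delta\in(0,1)$, a volume form on $X$, and a volume-preserving vector field $V$ with $dt(V)=1$, such that near $\partial X$*
$$V=\partial_t+(k-\delta)\partial_\theta,\qquad \mathrm{vol}=dt\wedge dr\wedge d\theta,$$
*and the following hold for all sufficiently small $\kappa\ne0$.*

**(a)** *The region between $T_{k,\kappa}$ and $\{z=\pi/4\}$ has a contact embedding into $(X,\xi_\varphi)$ that is the standard identification near $\partial X$.*

**(b)** *There is a positive contact form on $X$ that is positive on $V$ and that, near $\partial X$, equals $\eta$ with $z=z_k+\kappa\sin2\pi(\theta-kt)+r$.*

*Proof.*

**Step 1: a periodic chain of arcs.** Put $\varphi'=\tau^{-k}\varphi$. There is an arc $\gamma_0$ such that $\varphi'^{-1}(\gamma_0)$ is strictly to the right of $\gamma_0$. By [HKM, Lemma 5.2], restated in [IK, §2], there are properly embedded arcs
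$$\gamma_0,\ \gamma_1,\ \dots,\ \gamma_n\simeq\varphi'^{-1}(\gamma_0)$$
with a common initial point $p_0$, each to the right of the previous one, such that consecutive arcs have disjoint interiors and distinct terminal points.

Let $\delta=1/N$ for a large integer $N$. Move the initial point of $\gamma_i$ to $p_i=p_0+i\delta/n$, and move the terminal point of $\gamma_n$ by $+\delta$. Consecutive arcs are now disjoint, and neither $\gamma_i$ nor $\gamma_{i+1}$ has its terminal point in $[p_i,p_{i+1}]$. Make all the arcs radial near $\partial\Sigma$.

Choose $\psi$ isotopic to $\varphi'R_{-\delta}$ relative to a neighborhood of the boundary, with $\psi(\gamma_n)=\gamma_0$. Extend the chain to all $i\in\mathbb Z$ by $\gamma_{i+n}=\psi^{-1}(\gamma_i)$.

Lift the initial points to $p_i=p_0+i\delta/n\in\mathbb R$, and lift the terminal points to $q_i\in(p_i,p_i+1)$. Since $q_{i+n}=q_i+\delta$, some $i$ has $q_{i+1}>q_i$. After renumbering,
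$$p_0<p_1<q_0<q_1<p_0+1.\tag{3}$$
So the disjoint arcs $\gamma_0$ and $\gamma_1$ have linked endpoints. It follows that $\gamma_0$, and hence $\gamma_n$, is nonseparating.

We may assume that $\psi$ preserves an area form $\omega$ equal to $dr\wedge d\theta$ near the boundary. To see this, write $\psi^*\omega-\omega=d\nu$ with $\nu$ supported in the interior. Since $\gamma_n$ is nonseparating, we can subtract a closed form supported in the interior to make $\int_{\gamma_n}\nu=0$. We can then subtract an exact form to make $\nu|_{T\gamma_n}=0$. The resulting Moser isotopy preserves $\gamma_n$. Correct $\psi$ by this isotopy, keep $\gamma_0,\dots,\gamma_n$, and redefine the other arcs by periodicity.

Identify $X$ with the mapping torus of $\psi$, preserving $t$. In the new description, the angular coordinate on the collar is
$$\vartheta=\theta-(k-\delta)t .$$
Let $V$ be the suspension vector field of $\psi$, and let $\mathrm{vol}=dt\wedge\omega$. These have the stated properties.

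**Step 2: a path of contact forms.** Choose thin strips $U_i$ around $\gamma_i$, with consecutive strips disjoint and $U_{i+n}=\psi^{-1}(U_i)$. Foliate each strip by arcs parallel to $\gamma_i$ and radial near the boundary. The strip $U_i$ meets $\partial\Sigma$ in an *initial window* around $p_i$ and a *terminal window* around $q_i$.

Let $b_i$ be a closed 1-form supported in $U_i$, pulled back from a bump form on the transverse interval, with $b_{i+n}=\psi^*b_i$. On the boundary write $b_i=b_i(\vartheta)\,d\vartheta$. Normalize it so that $b_i(\vartheta)\ge0$ with integral $1$ on the initial window. Then $b_i(\vartheta)\le0$ with integral $-1$ on the terminal window.

There are 1-forms $\lambda^i$ on $\Sigma$, equal to $e^r d\vartheta$ near the boundary, such that
$$d\lambda^i>0,\qquad \lambda^i\wedge b_{i-1}=\lambda^i\wedge b_i=0,\qquad\lambda^{i+n}=\psi^*\lambda^i .$$
To construct $\lambda^i$, let $x$ be a transverse coordinate on $U_{i-1}$ or $U_i$ that increases with $\vartheta$ at the initial end. Near both ends of the strip, $e^rd\vartheta=g\,dx$ with $g$ decreasing along the arcs. The function $g$ is positive at the initial end and negative at the terminal end, so it extends over the strip with negative derivative along the arcs. This defines $\lambda^i$ on the two strips and a thin collar. Its integral over the boundary of each complementary component is positive, because the sides of the strips contribute zero and the collar arcs contribute positively. Lemma 1 extends it over $\Sigma$. Do this for $n$ consecutive indices and extend periodically.

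Let $f\ge0$ be a smooth function that is positive exactly on $(-\frac13,\frac43)$. Put
$$f_i(t)=f(nt-i),\qquad \beta_t=-\sum_i f_i(t)\,b_i .$$
The supports of $f_i$ and $f_j$ are disjoint when $|i-j|\ge2$.

Let $\lambda_t=\lambda^i$ for $|nt-i|\le\frac13$. For $nt\in[i+\frac13,i+\frac23]$, interpolate smoothly and convexly from $\lambda^i$ to $\lambda^{i+1}$. Both $\beta_t$ and $\lambda_t$ descend to $X$. By construction,
$$d_\Sigma\beta=0,\qquad \dot\beta\wedge\beta=\dot\beta\wedge\lambda=\dot\lambda\wedge\beta=0 .$$
Therefore $\alpha_C=dt+C\beta_t+\varepsilon\lambda_t$ satisfies
$$\alpha_C\wedge d\alpha_C=\varepsilon\,dt\wedge\big(d_\Sigma\lambda+\varepsilon\dot\lambda\wedge\lambda\big).$$
So for every sufficiently small $\varepsilon>0$, the form $\alpha_C$ is a positive contact form for all $C$. Moreover $\alpha_C(V)=1$, and $\alpha_0$ is a Thurston–Winkelnkemper form.

**Step 3: the boundary foliation.** When $\varepsilon=0$, the foliation induced on $\partial X$ is
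$$\frac{dt}{d\vartheta}=C\sum_i f_i(t)\,b_i(\vartheta).\tag{4}$$
On a window of $\gamma_i$, and for $t\in\operatorname{supp}f_i$, only the $i$-th term is present. So on $\operatorname{supp}f_i$, crossing the initial window acts as the time-$C$ flow of $f_i\partial_t$, and crossing the terminal window acts as its inverse.

*Claim (i). For every $C\ge0$, some solution of (4) is bounded below as $\vartheta\to+\infty$.*

Put $t_*=1/(2n)$. The initial window of $\gamma_0$ carries $t_*$ to some $t^*\in[t_*,4/(3n))$, and the terminal window carries $t^*$ back to $t_*$.

Between these two windows, the right side of (4) at height $t^*$ is $Cf_1b_1$. This is nonnegative by (3). From the terminal window to the next initial window, the right side vanishes at height $t_*$. So a solution entering the initial window at height at least $t_*$ stays at height at least $t_*$ forever.

*Claim (ii). For large $C_0$, some solution with $C=C_0$ satisfies $t(\vartheta_0+\delta)>t(\vartheta_0)+1$ for some $\vartheta_0$.*

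Choose $C_0$ so that the initial window of $\gamma_i$ carries $i/n$ beyond $(i+1)/n$. Between the initial windows of $\gamma_i$ and $\gamma_{i+1}$, the constant $(i+1)/n$ is a solution. Start at height $0$ at the beginning $\vartheta_0$ of the initial window of $\gamma_0$. By induction, we reach the beginning $\vartheta_0+\delta$ of the initial window of $\gamma_n$ at height greater than $1$.

**Step 4: attaching a collar.** On $\partial X$ use the integral coordinates
$$s=-(\theta-kt),\qquad y=N\vartheta=t+N(\theta-kt).$$
Then $s=\delta(t-y)$ and $V=\delta\,\partial_s$. The part of $(T\times\mathbb R,\eta)$ around $z=0$ on which $\eta(V)>0$ becomes the model of Section 3, with $u$ an increasing function of $z$. The levels $z=z_k$, $z=0$ and $z=\pi/4$ become $u=0$, $u=\delta$ and $u=c$, for some $c>\delta$.

For small $\kappa$, the torus $T_{k,\kappa}$ is the graph of a function $w<c$. This function is positive along some circle $\{s=b\}$, so $h_w(b)<b$.

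For any number $m$ we have $dt+m\,d\vartheta=N\big(ds+(\delta+\delta^2m)\,dy\big)$. Hence a collar of $\partial X$, with the contact structure $\ker\alpha_C$, embeds in the model by
$$u=v_C+\delta^2\varepsilon e^r,\qquad\text{where}\quad v_C=\delta-\delta^2C\sum_i f_ib_i .$$
By Claim (i), the translation number of $h_{v_C}$ is at least $-\delta>-c$. By Claim (ii), $h_{v_{C_0}}(a)>a$ for some $a$.

Lemma 3 now gives, for each $C\in[0,C_0]$, a vertical $G_C$ such that
$$G_C\cdot v_C<c,\qquad G_0=\mathrm{id},\qquad G_{C_0}\cdot v_{C_0}<w .$$
The conditions $S_s>0$ and $v_CS_s-S_y<c$ are convex in $S$ and open in $C$. A partition of unity in $C$ therefore makes the family $G_C$ smooth, without changing its endpoints. Choose $\varepsilon$ so small that the same inequalities hold for $v_C'=v_C+\delta^2\varepsilon$.

Using the contact lift of $G_C$, glue the region
$$\{G_C\cdot v'_C\le u\le c\}$$
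to $(X,\ker\alpha_C)$. This gives a smooth family of compact contact manifolds that is constant near the boundary. By Gray's theorem, they are all contactomorphic relative to a neighborhood of the boundary. For $C=0$ we obtain $(X,\xi_\varphi)$. For $C=C_0$ the manifold contains $\{w\le u\le c\}$. This proves (a).

For (b), take $C=C_0$ and stop the attached region at the graph of $w$. The contact form is positive on $V$ in $X$ and on $\partial_s$ in the attached region. By linear interpolation, $G_{C_0}$ is isotopic to the identity through vertical diffeomorphisms, and these preserve the direction of $\partial_s$. So we can absorb the attached region into the collar of $X$, preserving this direction and matching the coordinates $(t,\theta)$ near the new boundary. A suitable choice of collar coordinate and conformal factor gives (b). ∎

## 5. Proof of Theorem A

**Part 1.** The manifold $-X$ is fibered by $t'=-t$, with page $\Sigma$ and monodromy $\varphi^{-1}$. In the coordinates $(t',\theta)$, the covector $\eta$ has angle $z'=\pi-z$. We can therefore form
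$$(DX,\xi)=(X,\xi_\varphi)\ \cup\ \big(T\times[\tfrac\pi4,\tfrac{3\pi}4],\eta\big)\ \cup\ (-X,\xi_{\varphi^{-1}}).$$

By hypothesis, neither $\varphi$ nor $\varphi^{-1}$ is right-veering. Apply Proposition 4(a) with $k=0$ to the two sides, with parameters $\kappa$ and $-\kappa$. This extends the middle layer to an embedding of the region (1).

On the middle layer, rescale $\eta$ to $f(z)dt+g(z)d\theta$, leaving it unchanged near the ends, so that
$$g'>0\text{ for }z<\tfrac\pi3,\qquad g'=0\text{ on }[\tfrac\pi3,\tfrac{2\pi}3],\qquad g'<0\text{ for }z>\tfrac{2\pi}3 .$$
On $T\times[\frac\pi3,\frac{2\pi}3]$ the Reeb field is a positive multiple of $\partial_\theta$. Elsewhere the differential of the contact form is positive on the pages.

Thus $\xi$ is supported by the boundary spinal open book of the $\Sigma$-bundle
$$X\times[-1,1]\to S^1\times[-1,1].$$
By (F3), this bundle is a Stein filling of $\xi$.

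The figure-eight knot satisfies the hypothesis. Its fiber is a plumbing of a positive and a negative Hopf band, and their cocores are sent to the right and to the left respectively.

**Part 2.** Let $X$ be the figure-eight exterior, and fix an embedding of (1) as above. It meets $X$ in a collar of $\partial X$, whose complement is a smaller copy $X_0$ of $X$.

Take a meridian on a boundary-parallel torus in the interior of $X_0$. Approximate it by a Legendrian knot and stabilize. For every sufficiently large $m$, we can then attach a Stein 2-handle along it with framing $-m$ relative to the torus [E1]. Call the resulting Stein domain $W_m$. The surgery is disjoint from the layer, so $\partial W_m$ contains separating convex torsion.

The domain $W_m$ is homotopy equivalent to $X$ with a disc attached along a meridian, that is, to $S^3$ minus a ball. So $W_m$ is contractible, and $\partial W_m$ is a homology sphere.

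The manifold $\partial W_m$ consists of two hyperbolic knot exteriors joined by a Seifert fibered space over the annulus with one singular fiber of order $m$. It is therefore irreducible, and its JSJ decomposition determines $m$. ∎

## 6. Proof of Theorem B

Let $X_i$ be the exterior of $K_i$, and let $\varphi_i$ be its monodromy. Use the collar coordinates $(t,r,\theta)$ of $X_1$. The splice $Y$ is defined by
$$(t_2,r_2,\theta_2)=(\theta,-r,t).$$
Angles on the two sides are related by $z^{(2)}=\pi/2-z$. Hence $\xi_{\varphi_1}$ and $\xi_{\varphi_2}$ glue to a contact structure $\xi$ on $Y$.

We use a theorem of Gabai and Kazez–Roberts [KR]: the fractional Dehn twist coefficient of a fibered knot in $S^3$ lies in $[-\frac12,\frac12]$. Composing with $\tau^{-1}$ lowers this coefficient by $1$, and a monodromy with negative coefficient is not right-veering [HKM, KR]. So Proposition 4 applies with $k=1$ to each $K_i$ and to its mirror.

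**Twisting.** Put $k_i=0$ if $\varphi_i$ is not right-veering, and $k_i=1$ otherwise. By Proposition 4(a), $\xi$ contains
$$T\times[\,z_{k_1}+\kappa,\ \tfrac\pi2-z_{k_2}-\kappa\,]$$
for every small $\kappa>0$. This layer has twisting $\pi+j\pi/4-2\kappa$.

**A negative contact structure.** The manifold $-X_i$ is the exterior of the mirror knot, with collar coordinates $(t_i,r_i,-\theta_i)$. Apply Proposition 4(b) to it with $k=1$. We obtain a volume-preserving field $V_i$ on $X_i$ with $dt_i(V_i)=1$, and a negative contact form that is positive on $V_i$. Near the splicing torus,
$$V_1=\partial_t-(1-\delta_1)\partial_\theta,\qquad V_2=\partial_\theta-(1-\delta_2)\partial_t .$$
Both volume forms, taken positive on $Y$, equal $dt\wedge dr\wedge d\theta$ there.

Use the parameter $\kappa$ on $X_1$ and $-\kappa$ on $X_2$. Near the splicing torus, both negative contact forms then equal $\eta$ with
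$$z=\tfrac\pi4+\kappa\sin2\pi(t+\theta)-r .$$
So they glue to a negative contact form $\alpha_-$ on $Y$.

**A common transverse flow.** A Thurston–Winkelnkemper form on $X_i$ with small $\varepsilon$ is positive on $V_i$. Near $\partial X_i$, so is every covector with angle in $[0,\pi/4]$. The construction of Section 2 therefore gives an adapted form that is positive on $V_i$. By Lemma 2, these two forms glue to a contact form $\alpha_+$ defining $\xi$ up to isotopy.

We have $(dt+d\theta)(V_i)=\delta_i>0$. So if $\kappa$ is small, both $\alpha_+$ and $\alpha_-$ are positive on both constant fields $V_1,V_2$ throughout a thin neighborhood of the splicing torus. In this neighborhood, join the two fields by
$$V=(1-\rho(r))V_1+\rho(r)V_2,$$
where $\rho$ increases from $0$ to $1$. The resulting field $V$ on $Y$ preserves volume and satisfies $\alpha_\pm(V)>0$.

By (F1) and (F2), $\xi$ is weakly fillable. Since $Y$ is a homology sphere, (F2) shows that $\xi$ is strongly fillable.

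**L-space knots.** A nontrivial positive L-space knot is fibered [Ni] and supports the tight contact structure on $S^3$ [He]. Its monodromy is therefore right-veering [HKM]. The monodromy is not the identity, so it sends some arc strictly to the right. Hence the monodromy of the mirror is not right-veering. This gives $j=2$ for two negative L-space knots. ∎

## 7. Proof of Theorem C

Up to mirroring, which does not affect the double, the $n$-th even twist knot bounds the plumbing of two unknotted annuli with framings $-1$ and $n$. Theorem A covers $n=1$, so let $n\ge2$.

**Step 1: a torus bundle.** We start from the standard pair of contact structures on a hyperbolic torus bundle [Mi]. Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and let $L=\log A$. The matrix $L$ is symmetric and invertible, with off-diagonal entry $l>0$. Put
$$M=(\mathbb R\times T^2)/\big((t+1,\mathbf x)\sim(t,A\mathbf x)\big),\qquad \mathbf x=(x,y),\qquad \mathrm{vol}=dt\wedge dx\wedge dy .$$
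Write $A^t=\begin{pmatrix}a_t&b_t\\b_t&c_t\end{pmatrix}$, and define
$$\alpha_+=b_t\,dx+c_t\,dy,\qquad\alpha_-=a_t\,dx+b_t\,dy,\qquad V=A^{-t}(1,1).$$
These descend to $M$. We have $\alpha_\pm\wedge d\alpha_\pm=\pm l\,\mathrm{vol}$. The field $V$ is constant on each torus fiber, so it preserves volume, and $\alpha_\pm(V)=1$.

Let $O=\{\mathbf x=0\}$. The matrix $A$ is the product of the right-handed twist about $(1,0)$ and the left-handed twist about $(0,1)$. So the exterior of $O$ is the figure-eight exterior, and the curve
$$\Gamma=\{t=x=\tfrac12\}$$
is the core of the negative Hopf band in its fiber. In $S^3$, the curve $\Gamma$ has fiber framing $+1$. It is isotopic in the knot exterior to a circle encircling that band.

Surgery on $\Gamma$ with coefficient $-n/(n-1)$ relative to the fiber framing is therefore $-1/(n-1)$ surgery on the encircling circle. It changes the framing of the band from $1$ to $n$. Let $M_n$ be the result of this surgery on $M$. The exterior $X_n$ of $O$ in $M_n$ is the required twist knot exterior.

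**Step 2: extending $\alpha_\pm$ and $V$ over the surgery.** Consider the region $\{0<t<1,\ 0<x<1\}$, which is disjoint from $O$. There, $\alpha_\pm$ are positive multiples of $dy+\beta_\pm$, where
$$\beta_+=(b_t/c_t)\,dx,\qquad \beta_-=(a_t/b_t)\,dx,\qquad \pm d\beta_\pm>0 .$$
The ratio $b_t/c_t$ runs from $0$ to $1$, so $d\beta_+$ has integral $1$ over the open $(t,x)$-square.

Put $e=(n-1)/n<1$. Choose a closed disc $D$ in the open square, containing the center in its interior, such that
$$\int_{\partial D}\beta_+>e>0>\int_{\partial D}\beta_- .$$
By a $t$-dependent convex interpolation supported in $0<t<1$, change $V$ so that it equals $\partial_y$ near $D\times S^1$. It remains constant on each fiber and positive on $\alpha_\pm$.

Let $(r,\phi)$, with $\phi\in\mathbb R/\mathbb Z$, be positively oriented polar coordinates at the center of the square. By Lemma 1, we can change $\beta_\pm$ on the punctured disc so that $\beta_\pm=(e\pm r^2)\,d\phi$ near $r=0$. This can be done keeping $\pm d\beta_\pm>0$ and keeping the forms unchanged near $\partial D$.

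Now replace $\Gamma$ by the torus $r=0$, and collapse the circles in the class $n\partial_\phi-(n-1)\partial_y$. This is the surgery of Step 1. The closed form $dy+e\,d\phi$ vanishes on these circles. Hence the forms $dy+(e\pm r^2)d\phi$ extend as contact forms over the new core, with $r$ as radial coordinate. The field $\partial_y$ and the volume form extend as well.

We obtain $\alpha_\pm$ and $V$ on $M_n$ satisfying the hypotheses of (F1), with $\alpha_\pm$ unchanged near $O$.

**Step 3: a transverse push-off of $O$.** Near $O$, the functions $q=(q_1,q_2)=A^t\mathbf x$ are well defined, and
$$\alpha_-=dq_1-(Lq)_1\,dt,\qquad \alpha_+=dq_2-(Lq)_2\,dt .$$
So $O$ is Legendrian for both structures, and both contact framings are given by the circles $q=\text{const}$. Choose a small $q^0$ such that both entries of $Lq^0$ are negative. Then $O'=\{q=q^0\}$ is a positive transverse push-off of $O$ for both structures.

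We can arrange that $V=\partial_t$ near $O'$. On each disc $t=\text{const}$, the field $V$ is Hamiltonian. Cut off its Hamiltonian so that it vanishes near $q^0$. Then add $C\rho(q)\partial_t$, where $\rho\geq0$ is supported in the region where $\alpha_\pm(\partial_t)>0$ and equals $1$ wherever the cutoff was made. The new field preserves volume, and it is positive on $\alpha_\pm$ for large $C$. Divide it by $C$.

Near $O'$, the two contact forms are positive multiples of $dt+\sigma_\pm$, where $\sigma_\pm$ are 1-forms in $q$ with $\pm d\sigma_\pm>0$. Let $(r,\theta)$ now be polar coordinates at $q^0$, with $\theta\in\mathbb R/\mathbb Z$ measured clockwise. By Lemma 1, we can change $\sigma_\pm$ in a small disc so that
$$\alpha_\pm=dt\mp r^2d\theta\quad\text{near }O' .$$
The linear interpolation to the new forms consists of contact forms positive on $V$. So the pairs $(\ker\alpha_\pm,O')$ are unchanged up to isotopy.

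Near $O'$, the form $\alpha_+$ has angle $z=-\arctan r^2$, and $-\alpha_-$ has angle $z=\pi+\arctan r^2$. We can therefore define
$$(DX_n,\xi)=(M_n\setminus O',\alpha_+)\ \cup\ (T\times[0,\pi],\eta)\ \cup\ \big(-(M_n\setminus O'),-\alpha_-\big).$$

**Step 4: $\xi$ contains convex torsion.** Let $N_\kappa$ be the solid torus obtained from
$$\{-\tfrac\pi2+\kappa\sin2\pi\theta\le z\le0\}$$
by collapsing the $\theta$-circles at $z=0$. It embeds in the standard $S^1\times S^2$, so it is tight.

Choose $\theta_0$ with $\kappa\sin2\pi\theta_0<0$. The circle $\Lambda=\{z=-\pi/2,\ \theta=\theta_0\}$ is Legendrian, lies in the interior, and is isotopic to the core. The boundary of $N_\kappa$ is convex, with two dividing curves parallel to the contact framing of $\Lambda$. So $N_\kappa$ is a standard neighborhood of $\Lambda$ [Ho]. The annulus $\theta=\theta_0$ shows that the core is the positive transverse push-off of $\Lambda$.

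By the Legendrian neighborhood theorem and the uniqueness of transverse push-offs, $N_\kappa$ embeds in $(M_n,\alpha_+)$ with core $O'$, matching the framings given by the $t$-circles. By the uniqueness of framed neighborhoods of transverse knots, we may assume that this embedding agrees with our coordinates near $O'$.

The same argument applies to $(-M_n,\alpha_-)$, with $\theta$ replaced by $-\theta$. Together, the two embeddings extend $T\times[0,\pi]$ to the region (1).

**Step 5: $\xi$ is strongly fillable.** Realize $X_n$ as the complement of a thin tube $\{r<r_0\}$ around $O'$. Apply (F1) with $\beta=dt$ near $O'$, and restrict $\Omega$ to $X_n\times[-1,1]$. Near $\partial X_n\times[-1,1]$,
$$\Omega=dR\wedge d\theta+dP\wedge dt,$$
where $P=\varepsilon p$ and $R$ is a positive constant multiple of $-r^2$.

Round the corners using a convex curve in the $(P,R)$-plane. Parametrize the curve by arclength $\sigma$, running from the side $p=1$ to the side $p=-1$. Its tangent is
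$$(P',R')=(-\sin\zeta,\cos\zeta),$$
where $\zeta$ is nondecreasing from $0$ to $\pi$.

Choose a function $z(\sigma)$ with $z'>0$ and $|z-\zeta|<\pi/2$ that agrees near the two ends with the angles of $\alpha_+$ and $-\alpha_-$. This is possible because those angles are slightly below $0$ and slightly above $\pi$. The resulting contact structure on the boundary is $\xi$. Over the curve,
$$\eta\wedge\Omega=\cos(z-\zeta)\,dt\wedge d\sigma\wedge d\theta>0 .$$
On the rest of the boundary, positivity holds by (F1). So $X_n\times[-1,1]$ is a weak filling of $\xi$.

Since $H^2(X_n;\mathbb R)=0$, the form $\Omega$ is exact. By (F2), $\xi$ is strongly fillable. ∎
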